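# SKEW CONVOLUTION SEMIGROUPS AND THE ENTRANCE SPACE OF A BRANCHING PROCESS

Claude

*Autonomous unpublished manuscript*

**Abstract.** To an arbitrary measure-valued branching process we attach an entrance space, which is a nonlinear Martin boundary of the underlying space. The inhomogeneous skew convolution semigroups of the process are classified, with uniqueness, by a Lévy-Khintchine formula over this space. No moment condition and no regularity in time is assumed. This strengthens the decomposition theorem of Li. An example shows that the only hypothesis, the regular branching property, cannot be weakened to additivity. For superprocesses with local branching the entrance space is identified, which removes the first moment condition from the known description of their immigration structures.

## 1. Introduction

Let $E$ be a standard Borel space, for instance a Lusin topological space. Denote by $M(E)$ the finite measures on $E$ and by $B(E)^+$ the bounded non-negative Borel functions, and put $\mu(f)=\int f\,d\mu$. The *cumulant* of a probability measure $F$ on a space of measures is
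$$\Lambda_F(f)=-\log\int e^{-\nu(f)}F(d\nu).$$
Let $(Q_{r,t})_{r\le t}$, $r,t\in\mathbb R$, be a semigroup of Markov kernels on $M(E)$, with $Q_{t,t}$ the identity. It defines a *measure-valued branching process* (MB-process) if it has the regular branching property
$$\int e^{-\nu(f)}Q_{r,t}(\mu,d\nu)=e^{-\mu(V_{r,t}f)},\qquad \mu\in M(E),\ f\in B(E)^+,\tag{1.1}$$
where $f\mapsto V_{r,t}f(x)$ is the cumulant of $Q_{r,t}(\delta_x,\cdot)$. Probability measures $(N_{r,t})_{r\le t}$ on $M(E)$ form a *skew convolution semigroup* (SC-semigroup) if
$$N_{r,t}=(N_{r,s}Q_{s,t})*N_{s,t},\qquad r\le s\le t.\tag{1.2}$$
Equivalently, the kernels $Q_{r,t}(\mu,\cdot)*N_{r,t}$ are the transition probabilities of a Markov process, called an *immigration process*.

Homogeneous SC-semigroups were introduced by Li [8]. The main theorem of Li [10, Theorem 3.1] treats the inhomogeneous ones. It assumes that $V_{s,t}f(x)$ is measurable and locally bounded in $(s,x)$, and right continuous in $t$ for continuous $f$. Its conclusion is that the SC-semigroups are the families with
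$$\Lambda_{N_{r,t}}=\sum_{s\in[r,t)\cap T_1}\Lambda_{K^1_{s,t}}+\sum_{s\in(r,t]\cap T_2}\Lambda_{K^2_{s,t}}+\int_r^t\Lambda_{K^3_{s,t}}\,\zeta(ds).\tag{1.3}$$
Here $T_1,T_2$ are countable, $\zeta$ is a diffuse Radon measure, and each $K^i_{s,\cdot}$ is a probability entrance law at $s$, closed for $i=2$ and infinitely divisible for $i=3$. Related representations on Hilbert spaces are studied in [1] and [13].

Formula (1.3) leaves open what the entrance laws are. For Dawson-Watanabe superprocesses they were described, under first moment conditions, by Dynkin [4] and Li [9]; see Li [11, Chapters 8 and 9] for non-local branching. Those descriptions go through the entrance laws of a linear semigroup on $E$. A general MB-process has no finite mean semigroup. Even when it has one, a minimal entrance law may have infinite mean (Example 6.2).

Our purpose is to solve (1.2) completely, assuming nothing beyond (1.1). For each $s$ we construct a space $E_s$ such that the minimal probability entrance laws at $s$ correspond exactly to measures on $E_s$ (Theorem 3.1). Its points are limits of ratios $V_{r,t}f(x)/V_{r,q}1(x)$ as $r\downarrow s$ (Theorem 3.3). The main result, Theorem 4.1, puts the SC-semigroups in one-to-one correspondence with the Lévy-Khintchine characteristics of random measures on these spaces. It also yields a necessary and sufficient condition for (1.3) to describe all SC-semigroups (Corollary 4.4). One might hope to replace (1.1) by the additivity $Q_{r,t}(\mu+\nu,\cdot)=Q_{r,t}(\mu,\cdot)*Q_{r,t}(\nu,\cdot)$, but then even (1.3) is false (Example 4.1).

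Several ingredients are borrowed. The separation of the jumps in Lemma 4.2 follows [10], and the kernel $\hat Q$ of Section 2 encodes the linear relations [10, (4.8)]. Integral representations rest on Dynkin [3]. The idea that extremal laws of a branching system are infinitely divisible is familiar from the theory of equilibrium distributions [12] and from [4] and [9]. Our additional step is to apply Dynkin's theory to both $Q$ and $\hat Q$, and to link the two by a criterion of minimality which is linear in the cumulant.

Section 2 collects preliminaries, and Section 3 constructs the entrance space. The main theorem is proved in Section 4 and used in Section 5 to construct immigration processes. Section 6 deals with superprocesses.

## 2. Preliminaries

Give $E$ a compact metric generating its Borel sets. Let $\mathcal D$ be a countable dense set of non-negative continuous functions containing the non-negative rational constants. A law on $M(E)$ is determined by its cumulant on $\mathcal D$. A cumulant $\Lambda$ is increasing and continuous under bounded pointwise convergence, and by Jensen's inequality
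$$\Lambda(cf)\le c\Lambda(f),\qquad c\ge1.\tag{2.1}$$
In particular $\Lambda=0$ if $\Lambda(1)=0$. A sum of cumulants which is finite at $f=1$ is a cumulant, by the zero-one law for independent series. By (1.1), $V_{r,t}f$ is integrable for every finite measure, so it is bounded. Moreover $V_{r,s}V_{s,t}=V_{r,t}$ and $\Lambda_{FQ_{r,t}}=\Lambda_F\circ V_{r,t}$.

We use two facts on measurability. First, an injective Borel map between standard Borel spaces has a Borel image and a Borel inverse [7, §15]. Second, let $g_1,g_2,\dots\ge0$ be Borel functions with no common zero on a standard Borel space $W$. Then the measures integrating every $g_k$ form a standard Borel space. Indeed, they form a Borel subset of $\prod_nM(G_n)$, where $(G_n)$ is a partition of $W$ into sets on each of which some $g_k$ is bounded away from zero.

We also need the canonical representation [6, Chapter 6]. Let $(G_n)$ be a countable Borel partition of $W$. A law on the measures that are finite on each $G_n$ is infinitely divisible if and only if its cumulant is
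$$g\mapsto\eta(g)+\int\big(1-e^{-\nu(g)}\big)H(d\nu),\qquad g\ge0\text{ Borel},\tag{2.2}$$
where $\eta$ is such a measure, $H$ is a measure on the non-zero such measures, and $\int(1\wedge\nu(G_n))H(d\nu)<\infty$ for all $n$. The pair $(\eta,H)$ is unique. On $M(E)$, weak limits of infinitely divisible laws are infinitely divisible.

**Lemma 2.1.** *Let $\Lambda,\Lambda_1,\Lambda_2,\dots$ be cumulants of laws on $M(E)$ with $\Lambda_n(f)\le C\Lambda(f)$ for $0\le f\le1$. Then a subsequence of $(\Lambda_n)$ converges at every $f\in B(E)^+$ to a cumulant. The limit is infinitely divisible if all the $\Lambda_n$ are.*

*Proof.* Let $F,F_n$ be the laws. Since $F_n\{\nu(1)>k\}\le2C\Lambda(1/k)$, a subsequence converges weakly to a law $F'$. Let $0\le f\le a$ with $a\ge1$. Choose continuous $0\le g_k\le a$ converging to $f$ almost everywhere for the finite measure $\int\nu(\cdot)(1+\nu(1))^{-1}(F+F')(d\nu)$. Then $\Lambda_{F'}(g_k)\to\Lambda_{F'}(f)$. Also $|e^{-x}-e^{-y}|\le1-e^{-|x-y|}$ for $x,y\ge0$, so
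$$\sup_n\big|e^{-\Lambda_n(f)}-e^{-\Lambda_n(g_k)}\big|\le\sup_n\Lambda_n(|f-g_k|)\le aC\Lambda(|f-g_k|/a)\to0 .$$
Hence $\Lambda_n(f)\to\Lambda_{F'}(f)$ along the subsequence. $\square$

Let $\hat E$ be the disjoint union of $E$ and $M(E)\setminus\{0\}$. For $f\in B(E)^+$ put
$$\hat f(x)=f(x),\qquad \hat f(\nu)=\frac{1-e^{-\nu(f)}}{1-e^{-\nu(1)}}.$$
By (2.2), the formula $U(f)=\hat U(\hat f)$ gives an additive Borel bijection between the infinitely divisible cumulants $U$ and the finite measures $\hat U$ on $\hat E$. Thus an integral of infinitely divisible cumulants is again one, if it is finite at $f=1$. For each $y\in\hat E$, the functional $f\mapsto\widehat{V_{r,t}f}(y)$ is an infinitely divisible cumulant by (1.1). So there is a unique bounded kernel $\hat Q_{r,t}$ on $\hat E$ with
$$\hat Q_{r,t}\hat f=\widehat{V_{r,t}f}.\tag{2.3}$$
These kernels form a semigroup, and $U\circ V_{r,t}$ corresponds to $\hat U\hat Q_{r,t}$.

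Now let $(R_{r,t})_{r\le t}$ be any semigroup of bounded kernels on a standard Borel space $W$, with $R_{t,t}$ the identity. An *entrance law at $s$* is a family $m=(m_t)_{t>s}$ of finite measures with $m_rR_{r,t}=m_t$. We put $\alpha(m)=s$, and $m_t=0$ for $t\le s$. An entrance law is determined by its values at rational times. So the entrance laws at all times form a Borel subset of $\mathbb R\times M(W)^{\mathbb Q}$, on which $m\mapsto m_t$ is Borel for each real $t$.

We call $m\ne0$ *minimal* if every entrance law at $s$ dominated by $m$ is a multiple of $m$. Fix an enumeration $q_1,q_2,\dots$ of $\mathbb Q$. For $m\ne0$ let $n(m)$ be the first $n$ with $m_{q_n}\ne0$, and call $m$ *normalized* if $m_{q_{n(m)}}(1)=1$.

We quote the following from Dynkin [3]. For Markov kernels on a standard Borel space, each probability entrance law at $s$ is the mixture of the extreme ones under a unique probability measure. The Markov process with an extreme entrance law has a trivial germ $\sigma$-algebra at $s$. The next lemma is the variant we need.

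**Lemma 2.2.** *(i) Each entrance law $m$ at $s$ equals $\int z\,\mu(dz)$ for a unique measure $\mu$ on the normalized minimal entrance laws at $s$.*

*(ii) Let $\mathcal G$ be a countable class of bounded Borel functions separating the finite measures on $W$. An entrance law $m\neq0$ at $s$ is minimal if and only if*
$$\lim_{r\downarrow s}m_r\big(|m_u(1)R_{r,t}g-m_t(g)R_{r,u}1|\big)=0\tag{2.4}$$
*for all rational $t,u>s$ and $g\in\mathcal G$. The normalized minimal entrance laws at all times form a Borel set.*

*Proof.* Since $|R\varphi|\le R|\varphi|$, the expression in (2.4) decreases as $r\downarrow s$. The limit is thus an infimum over rational $r$, so (2.4) is a Borel condition. If it holds and $m'\le m$, then $m_u(1)m'_t(g)=m_t(g)m'_u(1)$. Taking $u$ with $m_u\ne0$ shows that $m$ is minimal.

Assertion (i) is trivial for $m=0$. Let $m\ne0$, and restrict all times to $\mathbb Q\cap(s,\infty)$. By a diagonal choice there are constants $c_q>0$ such that each function $h_r=\sum_{q\ge r}c_qR_{r,q}1$ is bounded and $|m|=1$, where $|m'|:=\sum_qc_qm'_q(1)$. We have $h_r\ge c_r$ and $R_{r,t}h_t\le h_r$. Make the kernels
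$$p_{r,t}(x,dy)=h_r(x)^{-1}R_{r,t}(x,dy)h_t(y)$$
Markov by adding a cemetery. Since $m'_r(h_r)\uparrow|m'|$ as $r\downarrow s$, the map $m'\mapsto(h_rm'_r)$, with the missing mass put on the cemetery, is an affine bijection from $\{|m'|\le1\}$ onto the probability entrance laws of $p$.

The extreme points of $\{|m'|\le1\}$ are $0$ and the minimal laws with $|m'|=1$. Dynkin's measure for $m$ does not charge $0$, because $|m|=1$. A measure $\mu$ represents $m$ as in (i) exactly when $|z|<\infty$ $\mu$-a.e. and the image of $|z|\mu(dz)$ under $z\mapsto z/|z|$ is Dynkin's measure. This proves (i).

Finally let $m$ be minimal and let $X$ be the corresponding $p$-process. Its germ $\sigma$-algebra is trivial. So the backward martingale $(R_{r,t}g/h_r)(X_r)$, taken to be zero at the cemetery, converges in $L^1$ to $m_t(g)$. Thus $m_r(|R_{r,t}g-m_t(g)h_r|)\to0$. The same holds for $(u,1)$ in place of $(t,g)$, and (2.4) follows. $\square$

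## 3. Entrance laws and the entrance space

We identify a probability entrance law $K$ for $(Q_{r,t})$ at $s$ with the family $U=(U_t)_{t>s}$ of its cumulants, so that $U_t=U_r\circ V_{r,t}$. Let $\mathcal I_s$ be the cone of the infinitely divisible ones. By (2.3) it is also the cone of all entrance laws at $s$ for $(\hat Q_{r,t})$. There are therefore two notions of minimality. Call $U$ *pure* if $K$ is minimal for $(Q_{r,t})$. Call $U\in\mathcal I_s$ *prime* if $\hat U$ is minimal for $(\hat Q_{r,t})$.

The *entrance space* $E_s$ is the set of those $U\in\mathcal I_s$ which are pure and prime, with $\hat U$ normalized. By Lemma 2.2 the disjoint union $\mathcal E=\bigcup_sE_s$ is a standard Borel space. For a point $z=U$ of $E_s$ write $\alpha(z)=s$ and
$$v_tf(z)=U_t(f)\quad(t>s),\qquad v_tf(z)=0\quad(t\le s).$$
Then $v_rV_{r,t}f=v_tf$ on $\{\alpha<r\}$. The sets $G_n=\{U\in\mathcal E:n(\hat U)=n\}$ partition $\mathcal E$, and $v_{q_n}1=1$ on $G_n$. Let $M_s$ be the standard Borel space of measures $\mu$ on $E_s$ with $\mu(v_t1)<\infty$ for all rational $t>s$. By (2.1), this then holds for all real $t>s$.

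**Theorem 3.1.** *Let $s\in\mathbb R$.*

*(i) The formula $U_t(f)=\mu(v_tf)$ is a bijection from $M_s$ onto the pure entrance laws at $s$.*

*(ii) The formula $U_t(f)=\Lambda_A(v_tf)$ is a bijection from the probability measures $A$ on $M_s$ onto all probability entrance laws at $s$. It preserves convolution.*

*(iii) The formula*
$$U_t(f)=\eta(v_tf)+\int\big(1-e^{-\mu(v_tf)}\big)\Pi(d\mu)\tag{3.1}$$
*is a bijection onto $\mathcal I_s$ from the pairs $(\eta,\Pi)$, where $\eta\in M_s$ and $\Pi$ is a measure on $M_s\setminus\{0\}$ with $\int(1\wedge\mu(v_t1))\Pi(d\mu)<\infty$ for all $t>s$.*

The point of the proof is that purity is a linear condition. For $U\in\mathcal I_s$, let $H_r$ be the measure in the representation (2.2) of $U_r$, and put
$$\Delta_{r,t}(U)=2U_t(1)-U_r(2V_{r,t}1)=\int\big(1-e^{-\nu(V_{r,t}1)}\big)^2H_r(d\nu),\qquad s<r\le t.$$
This lies in $[0,U_t(1)]$. By (2.1) it decreases as $r\downarrow s$, and we denote the limit by $\Delta_t(U)$.

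**Lemma 3.2.** *A probability entrance law $U$ at $s$ is pure if and only if $U\in\mathcal I_s$ and $\Delta_t(U)=0$ for all rational $t>s$. In that case, if $a,b\ge0$ and $0\le g_r,g'_r\le cV_{r,t}1$ for some $c$ and some real $t>s$, then*
$$U_r(ag_r+bg'_r)-aU_r(g_r)-bU_r(g'_r)\to0,\qquad r\downarrow s.\tag{3.2}$$

*Proof.* Apply Lemma 2.2(ii) to $Q$ and the functions $\nu\mapsto e^{-\nu(f)}$, $f\in\mathcal D$. It says that $U$ is pure if and only if
$$\operatorname{Var}_{K_r}\big(e^{-\nu(V_{r,t}f)}\big)=e^{-U_r(2V_{r,t}f)}-e^{-2U_t(f)}\to0,\qquad r\downarrow s,\tag{3.3}$$
for all rational $t>s$ and $f\in\mathcal D$.

Suppose (3.3) holds. For rational $t>s$ we can then choose $r_n\downarrow s$ and $\nu_n\in M(E)$ with $\nu_n(V_{r_n,t}f)\to U_t(f)$ for all $f\in\mathcal D$. So $K_t$ is the weak limit of the infinitely divisible laws $Q_{r_n,t}(\nu_n,\cdot)$, and $U\in\mathcal I_s$. The case $f=1$ of (3.3) gives $\Delta_t(U)=0$.

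Conversely, suppose $U\in\mathcal I_s$ and $\Delta_q(U)=0$ for rational $q>s$. For rational $q\in(s,t)$ and $r<q$ we have $V_{r,t}1\le(1\vee\|V_{q,t}1\|)V_{r,q}1$. Also
$$\big|1-e^{-ax-by}-a(1-e^{-x})-b(1-e^{-y})\big|\le C_{a,b}\,(1-e^{-x-y})^2,\qquad x,y\ge0 .$$
So the expression in (3.2) is bounded in absolute value by a constant times $\Delta_{r,q}(U)$. This proves (3.2), and (3.3) is a special case of it. $\square$

*Proof of Theorem 3.1.* (i) By Lemma 2.2(i) for $\hat Q$, each $U\in\mathcal I_s$ is uniquely an integral $\int z\,\mu(dz)$ of normalized prime laws. Dominated convergence gives $\Delta_t(U)=\int\Delta_t(z)\mu(dz)$. By Lemma 3.2, $U$ is pure exactly when $\mu$ is carried by $E_s$, and all pure laws lie in $\mathcal I_s$.

(ii) The bijection in (i) is Borel, hence a Borel isomorphism. Now apply Lemma 2.2(i) to $Q$. On both sides, convolution is addition of cumulants.

(iii) Let $U\in\mathcal I_s$ correspond to $A$ by (ii). Since $U/k\in\mathcal I_s$ for every $k$, the law $A$ is infinitely divisible. Then (2.2) gives (3.1), and $U_t(1)<\infty$ gives the integrability conditions. For $0<\varepsilon<1$ we have $v_q\varepsilon\ge\varepsilon v_q1$, so $\Pi\{\mu(v_q1)=\infty\}\le U_q(\varepsilon)\to0$ as $\varepsilon\downarrow0$. Hence $\Pi$ is carried by $M_s$.

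Conversely, a pair $(\eta,\Pi)$ defines some $U\in\mathcal I_s$ by (3.1), and a law $A$ by (2.2). We have $\Lambda_A(v_tf)=U_t(f)$, and $A$ is carried by $M_s$ because $U_q(\varepsilon)\to0$. So $U$ determines $A$ by (ii), and $A$ determines the pair. $\square$

Although $E_s$ was defined through processes in $M(E)$, its points can be approached from $E$ itself.

**Theorem 3.3.** *Let $z\in E_s$ and $v_q1(z)=1$. Let $r_n\downarrow s$ with $r_n>s$, and let $\mathcal C$ be a countable subset of $(s,\infty)\times B(E)^+$. Then there are points $x_n\in E$ with*
$$v_tf(z)=\lim_{n\to\infty}\frac{V_{r_n,t}f(x_n)}{V_{r_n,q}1(x_n)},\qquad(t,f)\in\mathcal C.\tag{3.4}$$
*If $E$ has $d<\infty$ points, then $E_s$ has at most $d$ points.*

*Proof.* Write $U=z$ and let $C_n\subset E$ be any Borel sets. The functionals $f\mapsto U_{r_n}(1_{C_n}V_{r_n,t}f)$ are infinitely divisible cumulants bounded by $U_t$. By Lemma 2.1 and a diagonal argument over rational $t$, any subsequence has a further one along which they converge, for all $t>s$ and all $f$, to some $U'\in\mathcal I_s$. The complements of the $C_n$ give in the same way some $U''\in\mathcal I_s$. By (3.2), $U'+U''=U$. Since $U$ is prime, $U'=\theta U$ for some $\theta\ge0$.

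Take $C_n=\{V_{r_n,t}f\ge aV_{r_n,q}1\}$ with $a>U_t(f)$. Then (3.2) gives $\theta U_t(f)\ge a\theta$, so $\theta=0$. Likewise $\theta=0$ for $C_n=\{V_{r_n,t}f\le aV_{r_n,q}1\}$ with $0\le a<U_t(f)$. In both cases, therefore,
$$U_{r_n}(1_{C_n}V_{r_n,q}1)\to0 .$$
Now $U_{r_n}$ is subadditive and $U_{r_n}(V_{r_n,q}1)=1$. So for large $n$, finitely many sets of these two kinds cannot cover $E$. Outside a set of the first kind $V_{r_n,q}1>0$. A diagonal choice of $x_n$ gives (3.4).

Suppose $E$ has $d$ points and $E_s$ has $d+1$ distinct points. Apply (3.4) to each of them with $\mathcal C=(\mathbb Q\cap(s,\infty))\times\mathcal D$. Two of them use the same $x_n$ for infinitely many $n$, so they are proportional. Being normalized they are equal, a contradiction. $\square$

For example, for a conservative continuous-state branching process in a varying environment, such as those in [5], each $M_s$ is either $\{0\}$ or a half-line.

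## 4. Representation of skew convolution semigroups

Let $\mathcal M=\bigcup_s(M_s\setminus\{0\})$, and put $\alpha(\mu)=s$ on $M_s\setminus\{0\}$. We identify $\mu$ with the pair $(s,\mu)$. The condition $\mu\{\alpha\neq s\}=0$ is Borel in this pair, so $\mathcal M$ is a standard Borel space.

A system of *characteristics* $(A,A^+,\eta,\Pi)$ consists of:

- probability measures $A_s$ on $M(E)$ and $A_s^+$ on $M_s$, for $s\in\mathbb R$;
- measures $\eta$ on $\mathcal E$ and $\Pi$ on $\mathcal M$ with $\eta\{\alpha=s\}=\Pi\{\alpha=s\}=0$ for every $s$.

We require that the following expression be finite for $f=1$ and all $r\le t$:
$$\begin{aligned}J_{r,t}(f)={}&\sum_{r<s\le t}\Lambda_{A_s}(V_{s,t}f)+\sum_{r\le s<t}\Lambda_{A^+_s}(v_tf)\\&+\int_{\{r<\alpha<t\}}v_tf\,d\eta+\int_{\{r<\alpha<t\}}\big(1-e^{-\mu(v_tf)}\big)\Pi(d\mu).\end{aligned}\tag{4.1}$$

**Theorem 4.1.** *For every MB-process, the relation $\Lambda_{N_{r,t}}=J_{r,t}$ is a one-to-one correspondence between SC-semigroups and systems of characteristics. All the $N_{r,t}$ are infinitely divisible if and only if all the $A_s$ and $A_s^+$ are.*

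In the next two lemmas $(N_{r,t})$ is a given SC-semigroup and $J_{r,t}$ denotes $\Lambda_{N_{r,t}}$. Equation (1.2) reads
$$J_{r,t}=J_{r,s}\circ V_{s,t}+J_{s,t},\qquad r\le s\le t.\tag{4.2}$$
So $J_{t,t}=0$, and $J_{r,t}(f)$ is non-increasing in $r$.

**Lemma 4.2.** *There are cumulants $a_s$ and probability entrance laws $(a^+_{s,t})_{t>s}$ such that*
$$J_{r,t}=\sum_{r<s\le t}a_s\circ V_{s,t}+\sum_{r\le s<t}a^+_{s,t}+J^c_{r,t},$$
*where the $J^c_{r,t}$ are infinitely divisible cumulants which satisfy (4.2) and are continuous in $r\le t$.*

*Proof.* Define the monotone limits
$$a_s(f)=\lim_{r\uparrow s}J_{r,s}(f),\qquad a^+_{s,t}(f)=\lim_{u\downarrow s}J_{s,u}(V_{u,t}f).\tag{4.3}$$
They are cumulants by Lemma 2.1, and $a^+_{s,t}\circ V_{t,t'}=a^+_{s,t'}$. By (4.2), the left and right jumps of $r\mapsto J_{r,t}(f)$ at $s$ have sizes $a_s(V_{s,t}f)$ and $a^+_{s,t}(f)$. So the remainder $J^c$ is continuous in $r$, and it inherits (4.2).

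For $r=s_0<\dots<s_k=t$ we have
$$J_{r,t}-\sum_{i=1}^k\big(a^+_{s_{i-1},t}+a_{s_i}\circ V_{s_i,t}\big)=\lim_{\varepsilon\downarrow0}\sum_{i=1}^kJ_{s_{i-1}+\varepsilon,\,s_i-\varepsilon}\circ V_{s_i-\varepsilon,t}.$$
The sums on the right are cumulants bounded by $J_{r,t}$, so the left side is a cumulant by Lemma 2.1. Let the partitions increase so as to exhaust the discontinuities of $J_{\cdot,t}(1)$ in $[r,t]$. By (2.1) these include the discontinuities of every $J_{\cdot,t}(f)$. Lemma 2.1 then shows that $J^c_{r,t}$ is a cumulant.

Now put $\Lambda_i=J^c_{s_{i-1},s_i}\circ V_{s_i,t}=J^c_{s_{i-1},t}-J^c_{s_i,t}$. As the mesh tends to zero, $\max_i\Lambda_i(f)\to0$. So the compound Poisson cumulants $\sum_i(1-e^{-\Lambda_i})\le J^c_{r,t}$ converge to $J^c_{r,t}$, which is therefore infinitely divisible. $\square$

**Lemma 4.3.** *There are a finite diffuse measure $\zeta$ on $\mathbb R$ and a Borel family $U^s\in\mathcal I_s$ such that*
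$$J^c_{r,t}(f)=\int_r^tU^s_t(f)\,\zeta(ds),\qquad r\le t,\ f\in B(E)^+.$$

*Proof.* By (4.2),
$$\hat J^c_{r,t}-\hat J^c_{r',t}=(\hat J^c_{r,u}-\hat J^c_{r',u})\hat Q_{u,t}\ge0,\qquad r\le r'\le u\le t.\tag{4.4}$$
For Borel $C\subset\hat E$, the function $r\mapsto\hat J^c_{r,t}(C)$ is thus non-increasing. It is continuous, because its increments are bounded by those of $J^c_{r,t}(1)$. Its Stieltjes measure is countably additive in $C$, as one checks on intervals. By the extension theorem for bimeasures [2, III.74], there is a measure $\Gamma_t$ on $(-\infty,t)\times\hat E$ with $\Gamma_t((r,t)\times C)=\hat J^c_{r,t}(C)$.

The time marginals of the $\Gamma_q$, $q\in\mathbb Q$, are diffuse and $\sigma$-finite. Choose a finite diffuse $\zeta$ with respect to which they are all absolutely continuous. Disintegrate $\Gamma_q(ds,dy)=\zeta(ds)m^s_q(dy)$, $s<q$, with finite measures $m^s_q$.

For rational $p<q$, (4.4) gives $m^s_p\hat Q_{p,q}=m^s_q$ for $\zeta$-a.e. $s<p$. So outside one Borel null set of $s$, the family $(m^s_q)$ extends to an entrance law $\hat U^s$ at $s$. On that null set put $U^s=0$. For real $t$ and rational $p<t$, (4.4) shows that $\Gamma_t(ds,dy)=\zeta(ds)\hat U^s_t(dy)$ on $\{s<p\}$. Now let $p\uparrow t$. $\square$

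*Proof of Theorem 4.1.* Given characteristics, each of the four terms of (4.1) is a cumulant and satisfies (4.2). So they define an SC-semigroup.

Let $\mathcal Y$ be the disjoint union of $\mathcal E$ and $\mathcal M$. Put $w_tf(z)=v_tf(z)$ on $\mathcal E$ and $w_tf(\mu)=1-e^{-\mu(v_tf)}$ on $\mathcal M$. A pair $(\eta,\Pi)$ is then a single measure $\rho$ on $\mathcal Y$. The functions $w_q1$, $q\in\mathbb Q$, have no common zero. Hence the pairs $(s,\rho)$, with $\rho$ carried by $\{\alpha=s\}$ and integrating every $w_q1$, form a standard Borel space. By Theorem 3.1(iii), the formula $U_t(f)=\rho(w_tf)$ is a Borel bijection from this space onto $\bigcup_s\mathcal I_s$. Its inverse is therefore Borel.

Let an SC-semigroup be given. Define $A_s$ by $\Lambda_{A_s}=a_s$, and let $A^+_s$ correspond to $a^+_{s,\cdot}$ by Theorem 3.1(ii). Let $\rho_s$ correspond to the law $U^s$ of Lemma 4.3, and put $\rho=\int\rho_s\,\zeta(ds)$. Since $\zeta$ is diffuse, $\rho$ charges no set $\{\alpha=s\}$. Lemmas 4.2 and 4.3 now give (4.1).

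For uniqueness, note that the two integrals in (4.1) are continuous in $r$. So the limits (4.3) equal $\Lambda_{A_s}(f)$ and $\Lambda_{A_s^+}(v_tf)$. They determine $A_s$ and, by Theorem 3.1(ii), $A^+_s$.

Suppose next that $\rho$ and $\rho'$ give the same sum of integrals. They are $\sigma$-finite, because $w_q1$ is integrable on $\{p<\alpha<q\}$ for all rational $p<q$. Take $g>0$ integrable for $\rho+\rho'$, and let $\zeta$ now be the image of $g\cdot(\rho+\rho')$ under $\alpha$. Disintegrate $\rho=\int\rho_s\zeta(ds)$ and $\rho'=\int\rho'_s\zeta(ds)$ over $\alpha$. Then
$$\int_r^q\rho_s(w_qf)\,\zeta(ds)=\int_r^q\rho'_s(w_qf)\,\zeta(ds)<\infty,\qquad r<q.$$
So for $\zeta$-a.e. $s$ we have $\rho_s(w_qf)=\rho'_s(w_qf)<\infty$ for all rational $q>s$ and $f\in\mathcal D$. Theorem 3.1(iii) gives $\rho_s=\rho'_s$, whence $\rho=\rho'$.

If all the $N_{r,t}$ are infinitely divisible, so are the limits (4.3), by Lemma 2.1. Hence so are $A_s$ and, by Theorem 3.1(ii), $A_s^+$. The converse is clear from (4.1). $\square$

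Let $T_\dagger$ be the set of times $s$ for which some $x\in E$ satisfies $V_{s,t}1(x)=0$ for all $t>s$. Under the right continuity assumed in [10], this set is empty.

**Corollary 4.4.** *For every MB-process, each SC-semigroup has the form (1.3) with $T_1$ countable and $T_2$ possibly uncountable. One can take $T_2$ countable for all SC-semigroups if and only if $T_\dagger$ is countable.*

*Proof.* Lemmas 4.2 and 4.3 give (1.3). For each rational $q$, the monotone function $J_{\cdot,q}(1)$ has countably many jumps. If $A_s^+\ne\delta_0$, then $s$ is such a jump for some rational $q>s$. The same holds if $A_s\ne\delta_0$ and $s\notin T_\dagger$, since the sets $\{V_{s,q}1>0\}$, $q>s$ rational, then cover $E$.

Conversely, for each $s\in T_\dagger$ choose $x_s$ as in the definition, and let $A_s$ be the unit mass at $\delta_{x_s}$. Take all other characteristics trivial. Only $s=t$ contributes to (4.1), so this defines an SC-semigroup. By (4.3), each of its representations (1.3) has $T_2\supset T_\dagger$. $\square$

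**Example 4.1.** Additivity cannot replace (1.1). Let $E=[0,\infty)$, and let $\mu^d$ and $\mu^a$ be the diffuse and atomic parts of $\mu$. It is standard that these are additive Borel functions of $\mu$. Let $\theta_t\mu$ be the translate by $t$ of $\mu^d+e^{-t}\mu^a$, and put $Q_{r,t}(\mu,\cdot)=\delta_{\theta_{t-r}\mu}$. This is a homogeneous Markov semigroup with weakly continuous paths, and
$$Q_{r,t}(\mu+\nu,\cdot)=Q_{r,t}(\mu,\cdot)*Q_{r,t}(\nu,\cdot).$$
Let $N_{r,t}$ be the unit mass at Lebesgue measure on $[0,t-r]$. Then (1.2) holds, and $\Lambda_{N_{r,t}}(f)=\int_r^tf(t-s)\,ds$.

Suppose that (1.3) held. By continuity in $r$ the sums vanish, so $\Lambda_{K^3_{s,t}}(f)\zeta(ds)=f(t-s)\,ds$ on $\{s<t\}$. Taking $f=1$ gives $ds=c(s)\zeta(ds)$ on $(0,1)$ for some density $c$. Letting $f$ range over $\mathcal D$, we find for $\zeta$-a.e. $s\in(0,1)$ and $t=1,2$ that $K^3_{s,t}$ is the unit mass at $c(s)\delta_{t-s}$. The relation $K^3_{s,1}Q_{1,2}=K^3_{s,2}$ then forces $e^{-1}c(s)=c(s)$. So $c=0$ $\zeta$-a.e., which is impossible.

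## 5. Construction of immigration processes from random measures

The characteristics describe a random measure of immigrants. Suppose that $A_s=\delta_0$ for all but countably many $s$, as is automatic when $T_\dagger$ is countable. On a standard Borel probability space take, all independent, random measures $\chi_s$ with laws $A_s$, random measures $\chi_s^+$ with laws $A_s^+$, and a Poisson random measure $\sum_i\delta_{\mu_i}$ on $\mathcal M$ with intensity $\Pi$. Put
$$Z=\eta+\sum_s\chi_s^++\sum_i\mu_i,\qquad\Phi_{r,t}(f)=\sum_{r<s\le t}\chi_s(V_{s,t}f)+\int_{\{r\le\alpha<t\}}v_tf\,dZ.$$
When $\Phi_{r,t}(1)<\infty$, the functional $\Phi_{r,t}$ is the cumulant of a random law $N^\omega_{r,t}$. This is the law of the progeny at time $t$ of the masses $\chi_s$ placed in $E$ and of the mass $Z$ placed in $\mathcal E$, between times $r$ and $t$.

**Theorem 5.1.** *For each $r\le t$ we have $\Phi_{r,t}(1)<\infty$ a.s. Given $r$ and $\nu\in M(E)$, there is, on an extension of the probability space, a process $(Y_t)_{t\ge r}$ with $Y_r=\nu$ whose conditional finite-dimensional distributions given $\omega$ are those of the kernels $Q_{u,t}(\mu,\cdot)*N^\omega_{u,t}$. Unconditionally, $Y$ is an immigration process with SC-semigroup $(N_{u,t})$.*

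*Proof.* By (4.1), $\mathbf Ee^{-\Phi_{r,t}(f)}=e^{-J_{r,t}(f)}$. Since $\Phi_{r,t}(\varepsilon)\ge\varepsilon\Phi_{r,t}(1)$ and $J_{r,t}(\varepsilon)\to0$ as $\varepsilon\downarrow0$, the first claim follows. The functionals $\Phi$ satisfy (4.2). So the prescribed joint laws are consistent, and Kolmogorov's theorem gives $Y$.

Let $r=t_0<\dots<t_n$ and $f_1,\dots,f_n\in B(E)^+$. Put $g_n=f_n$ and $g_i=f_i+V_{t_i,t_{i+1}}g_{i+1}$. The variables $\Phi_{t_{i-1},t_i}(g_i)$ are independent, so
$$\begin{aligned}\mathbf E\,e^{-\sum_iY_{t_i}(f_i)}&=e^{-\nu(V_{t_0,t_1}g_1)}\,\mathbf E\prod_ie^{-\Phi_{t_{i-1},t_i}(g_i)}\\&=e^{-\nu(V_{t_0,t_1}g_1)}\prod_ie^{-J_{t_{i-1},t_i}(g_i)}.\end{aligned}$$
This is the joint Laplace functional of the immigration process. $\square$

## 6. Superprocesses without moment conditions

Let $E$ be a Lusin topological space and $(P_t)$ the semigroup of a Borel right process $\xi$ in $E$, possibly with finite lifetime. Let
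$$\phi(x,\lambda)=b(x)\lambda+c(x)\lambda^2+\int_0^\infty(e^{-\lambda u}-1+\lambda u)\,m(x,du),$$
where $b$, $c\ge0$ and the kernel $(u\wedge u^2)m(x,du)$ are bounded. The $(\xi,\phi)$-superprocess has $V_{r,t}=V_{t-r}$, where $V_tf$ is the locally bounded non-negative solution of
$$V_tf=P_tf-\int_0^tP_{t-u}\big[\phi(\cdot,V_uf)\big]du .\tag{6.1}$$
Let $\mathcal K$ be the cone of *all* entrance laws $(\kappa_t)_{t>0}$ of finite measures for $(P_t)$. The description in [9] and [10, Theorem 4.4] uses the subcone $\mathcal K(P)$ defined by $\int_0^1\kappa_t(1)dt<\infty$. It covers the probability entrance laws with $\int_0^1dt\int\nu(1)K_t(d\nu)<\infty$.

**Theorem 6.1.** *For $\kappa\in\mathcal K$ the limit $S_t(\kappa,f)=\lim_{r\downarrow0}\kappa_r(V_{t-r}f)$ exists. The map $\kappa\mapsto S(\kappa,\cdot)$ is a linear Borel isomorphism of $\mathcal K$ onto the pure entrance laws at $0$. It identifies each $E_s$ with the set of rays of minimal elements of $\mathcal K$.*

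*Proof.* Write $x=e^{\pm\varepsilon}y$ to mean $e^{-\varepsilon}y\le x\le e^{\varepsilon}y$. The ratio $\phi(x,\lambda)/\lambda$, defined as $b(x)$ at $\lambda=0$, is at least $-\|b\|$ and is bounded for bounded $\lambda$. Regard (6.1) as a linear equation with potential $\phi(\cdot,V_uf)/V_uf$. The Feynman-Kac formula gives first $\|V_tf\|\le e^{\|b\|t}\|f\|$, and then, for each $a>0$, a constant $C_a$ with
$$V_tf=e^{\pm C_at}P_tf,\qquad t\le a,\ \|f\|\le a.\tag{6.2}$$
Say that $\kappa\in\mathcal K$ and $U\in\mathcal I_0$ are *linked* if $U_t(f)=e^{\pm C_at}\kappa_t(f)$ for all $a$ and all such $t,f$. In that case
$$U_t(f)=\lim_{r\downarrow0}\kappa_r(V_{t-r}f),\qquad\kappa_t(f)=\lim_{r\downarrow0}U_r(P_{t-r}f),\tag{6.3}$$
so each determines the other.

Let $\kappa$ be given. For $r<r'<t$, and $a$ large depending only on $t$ and $\|f\|$, (6.2) gives
$$\kappa_r(V_{t-r}f)=\kappa_r(V_{r'-r}V_{t-r'}f)=e^{\pm C_ar'}\kappa_{r'}(V_{t-r'}f).$$
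So the first limit in (6.3) exists. By Lemma 2.1 it defines some $U\in\mathcal I_0$, which is linked to $\kappa$ by (6.2). Using the link twice, $U_r(2V_{t-r}1)\ge2e^{-2C_ar}U_t(1)$ for large $a$. Hence $\Delta_t(U)=0$, and $U$ is pure.

Let a pure $U$ be given. By (6.2) and (2.1), $U_r(P_{t-r}f)=e^{\pm C_ar'}U_{r'}(P_{t-r'}f)$. So the second limit in (6.3) exists, and it satisfies $\kappa_t(f)=e^{\pm C_at}U_t(f)$. It is additive in $f$ by (3.2) and (6.2). It tends to zero as $f\downarrow0$, because $U_t(f)$ does. Thus $\kappa_t$ is a finite measure. Clearly $\kappa_tP_u=\kappa_{t+u}$, so $\kappa$ belongs to $\mathcal K$ and is linked to $U$.

The resulting bijection is linear and Borel. With Theorem 3.1(i) it makes $\mathcal K$ isomorphic to the cone $M_0$, whose extreme rays are those of the point masses. Other values of $s$ follow by translation. $\square$

This makes Theorem 4.1 explicit for the superprocess. In the homogeneous case, where $N_{r,t}=N_{t-r}$, we obtain the following.

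**Theorem 6.2.** *The homogeneous SC-semigroups of the $(\xi,\phi)$-superprocess correspond one-to-one, by*
$$\Lambda_{N_t}(f)=\int_0^t\Big[S_u(\kappa,f)+\int\big(1-e^{-S_u(\gamma,f)}\big)F(d\gamma)\Big]du,\tag{6.4}$$
*to the pairs of $\kappa\in\mathcal K$ and a measure $F$ on $\mathcal K\setminus\{0\}$ such that*
$$\int_0^1\Big[\kappa_u(1)+\int\big(1\wedge\gamma_u(1)\big)F(d\gamma)\Big]du<\infty.\tag{6.5}$$

*Proof.* By Li [8], restated in [10, Theorem 3.7], the homogeneous SC-semigroups are given by $\Lambda_{N_t}=\int_0^tU_u\,du$, where $U\in\mathcal I_0$ and the integrals are finite. The semigroup determines $U_u$ for almost every $u$, hence for all $u>0$. By Theorems 3.1(iii) and 6.1, $U_u(f)$ is the bracket in (6.4) for a unique pair $(\kappa,F)$. On bounded intervals of $u$, the link makes $U_u(1)$ comparable to the bracket in (6.5), up to constant factors. That bracket is non-increasing in $u$. So (6.5) is exactly the required finiteness. $\square$

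**Example 6.1.** Points outside $\mathcal K(P)$ are really needed. Let $\xi$ be the diffusion on $(0,\infty)$ with generator $x\,d^2/dx^2$, killed at $0$. With $e_\lambda(x)=1-e^{-\lambda x}$ we have $P_te_\lambda=e_{\lambda/(1+\lambda t)}$. The measures $\gamma_t(dx)=t^{-2}e^{-x/t}dx$ satisfy $\gamma_t(e_\lambda)=\lambda/(1+\lambda t)$, so $\gamma\in\mathcal K$. But $\gamma_t(1)=1/t$, so $\gamma\notin\mathcal K(P)$.

This law is minimal. Indeed $\int x^2\gamma_r(dx)=2r$, so any entrance law $\gamma'\le\gamma$ satisfies $\gamma'_t(e_\lambda)=\gamma_t(e_\lambda)\lim_{r\downarrow0}\int x\,\gamma'_r(dx)$. The pair $\kappa=0$, $F=\delta_\gamma$ satisfies (6.5). By uniqueness, its SC-semigroup has no representation (6.4) over $\mathcal K(P)$, whatever integrability condition is put on $F$.

**Example 6.2.** With non-local branching, the pure laws need not come from entrance laws of the mean semigroup. Let $E=\{0,1,2,\dots\}$, $V_tf(0)=f(0)$ and
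$$V_tf(n)=e^{-nt}f(n)+n^{-2}(1-e^{-nt})\big(1-e^{-nf(0)}\big),\qquad n\ge1.$$
The spatial motion is killed at rate $n$ at the point $n$. A unit of mass at $n$ creates mass $n$ at $0$ at rate $1/n$. So the mean rate of non-local births is bounded, and so are the mean kernels.

The formula $U_t(f)=\sum_{n\ge1}V_tf(n)$ defines an element of $\mathcal I_0$. It is pure, since $\Delta_{r,t}(U)\le\sum_nn^{-2}(1-e^{-nr})\to0$. Yet its mean mass at the point $0$ is $\sum_nn^{-1}(1-e^{-nt})=\infty$ for every $t>0$. Theorem 3.1 covers this minimal entrance law, while a description by first moments cannot.
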